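\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title[On the Jank\'o-Jo\'o base exchange theorems]{On short proofs of the Jank\'o-Jo\'o base exchange theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{base exchange, finitary matroid, submodularity}
\subjclass[2020]{Primary: 05B35, Secondary: 03E05, 05C05}

\begin{document}

\begin{abstract}
Jank\'o and Jo\'o proved that if $B_0$ and $B_1$ are bases of a finitary matroid, then for each partition of $B_0$ into finite sets $X_i$ there is a partition of $B_1$ into sets $Y_i$ such that every $(B_0\setminus X_i)\cup Y_i$ is a base. This is a common extension of the theorems of Greene and Magnanti and of Aharoni and Pouzet.

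We give a short self-contained proof. It consists of a submodularity argument and one recursion, in which the parts wait in a finite queue. It treats all cardinalities at once and uses neither augmenting paths nor a decomposition into countable minors. It also yields the bijection of Jank\'o and Jo\'o between the finite subsets of two bases. Finally, we show in a few lines that their counterexample for infinite parts is indeed one.
\end{abstract}
\maketitle

\section{Introduction}
Let $B_0$ and $B_1$ be bases of a finite matroid. Brualdi \cite{Brualdi} found a bijection $f:B_0\to B_1$ for which all the sets $B_0-x+f(x)$ are bases. Greene \cite{Greene}, Brylawski \cite{Brylawski} and Woodall \cite{Woodall} showed that any $X\subseteq B_0$ can be swapped with some $Y\subseteq B_1$ so that both resulting sets are bases. Both facts are contained in the theorem of Greene and Magnanti \cite{GM}, which assigns to a partition of $B_0$ a partition of $B_1$ whose parts can replace the corresponding parts of $B_0$. Kotlar, Roda and Ziv \cite{KRZ} obtained a serial form of this theorem by alternating subset exchange with contraction.

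Aharoni and Pouzet \cite{AP} used infinite matching theory to extend Brualdi's bijection to the following class, which includes the matroids of all vector spaces.

\begin{dfn}
A \emph{finitary matroid} $M=(E,\mathcal I)$ is given by a nonempty family $\mathcal I$ of subsets of $E$, called \emph{independent}, with two properties:
\begin{enumerate}[label=(\Roman*)]
\item a set is independent exactly when all of its finite subsets are;
\item whenever $I$ and $J$ are finite independent sets and $|I|<|J|$, the set $I+e$ is independent for some $e\in J\setminus I$.
\end{enumerate}
\end{dfn}

Jank\'o and Jo\'o \cite{JJ} determined how far the Greene-Magnanti theorem extends to this class. It fails for two infinite parts, already in graphs:

\begin{thm}[{\cite[Theorem 1.3]{JJ}}]\label{thm:fail}
Some countable graph has edge-disjoint spanning trees $T_0,T_1$ and a partition $E(T_0)=X_0\cup X_1$ such that no two edge-disjoint spanning trees $S_0,S_1$ satisfy $E(S_i)\cap E(T_0)=X_i$ for both $i\in\{0,1\}$.
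\end{thm}

Their main theorem says that it holds for any number of finite parts. From a serial form of it they deduced a second generalisation of the Aharoni-Pouzet theorem.

\begin{thm}[{\cite[Theorem 1.4]{JJ}}]\label{thm:main}
Let $B_0$ and $B_1$ be bases of a finitary matroid. For every partition $B_0=\bigcup_{i<\kappa}X_i$ into finite sets, $B_1$ has a partition $\bigcup_{i<\kappa}Y_i$ for which all the sets $(B_0\setminus X_i)\cup Y_i$ are bases.
\end{thm}

\begin{thm}[{\cite[Theorem 1.5]{JJ}}]\label{thm:all}
For any bases $B_0$ and $B_1$ of a finitary matroid, some bijection $F:[B_0]^{<\aleph_0}\to[B_1]^{<\aleph_0}$ makes all the sets $(B_0\setminus I)\cup F(I)$ bases.
\end{thm}

The only earlier proof of Theorem \ref{thm:main} that we know is the one in \cite{JJ}. It first derives subset exchange for finite sets from an infinite version of the augmenting path lemma of Edmonds and Fulkerson \cite{EF}. The case of finite $\kappa$ is then quoted from \cite{KRZ}, and the case $\kappa=\omega$ is done by the method of that paper. For uncountable $\kappa$, the two bases are written as unions of continuous chains of sets that span each other, the countable case is applied in each of the resulting minors, and the solutions are glued together.

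We keep the exchange-and-contract step of \cite{KRZ,JJ} and show that it can simply be run through the limit ordinals. All that is needed is that, at a limit, the parts of $B_0$ used so far span the elements of $B_1$ used so far. A first-in-first-out queue ensures this. The case distinction, the chains and the gluing then disappear. We also replace the augmenting paths by a direct computation with the ranks of finite sets, so no exchange, matching or matroid union theorem is quoted.

Section \ref{sec:notation} fixes the notation, and Section \ref{sec:fail} contains a short proof of Theorem \ref{thm:fail}. Theorems \ref{thm:main} and \ref{thm:all} are proved in Section \ref{sec:positive}, which does not depend on Section \ref{sec:fail}.

\section{Definitions and notation}\label{sec:notation}
Throughout, $\kappa$ is a cardinal, finite or infinite, and $\alpha,\beta,\lambda$ are ordinals. The families of $k$-element subsets and of finite subsets of $X$ are $[X]^k$ and $[X]^{<\aleph_0}$. We abbreviate $X\cup\{e\}$ and $X\setminus\{e\}$ to $X+e$ and $X-e$.

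Let $M$ be a finitary matroid on $E$. We need only its most basic properties, for which see \cite{Oxley}. The \emph{rank} $r(X)$ of a finite set $X$ is the largest size of an independent subset of $X$. It is monotone and \emph{submodular}:
\[ r(X)+r(Y)\geq r(X\cup Y)+r(X\cap Y). \]
A set $X$ \emph{spans} $e$ if $r(X'+e)=r(X')$ for some finite $X'\subseteq X$, and the elements it spans form its \emph{span}. Spanning is transitive, and the \emph{bases} are the independent sets that span $E$. If $I$ is a subset of a base $B$ and $I'$ is an independent set with the same span as $I$, then $I'$ can \emph{replace} $I$ in $B$: it is disjoint from $B\setminus I$, and $(B\setminus I)\cup I'$ is a base.

We contract only independent sets $A$. The \emph{contraction} $M/A$ is the finitary matroid on $E\setminus A$ in which $I$ is independent if $A\cup I$ is independent in $M$. So ``$Y$ is a base of $M/A$'' means that $Y\cap A=\emptyset$ and $A\cup Y$ is a base of $M$. We have $(M/A)/A'=M/(A\cup A')$.

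\section{The failure of partition exchange with infinite sets}\label{sec:fail}
We use the graph and the partition of \cite{JJ}. There the edges of $S_0$ and $S_1$ are determined one by one in an induction. We look at a single path instead.

\begin{proof}[Proof of Theorem \ref{thm:fail}]
The vertices are $v_n$ and the edges are
\[ f_n=v_nv_{n+1},\qquad e_n=v_{2n+1}v_{2n+3},\qquad h_n=v_{2n}v_{2n+3}\qquad(n<\omega). \]
The edges $f_n$ form a spanning ray $T_0$. The other edges form a spanning tree $T_1$, namely a ray through the odd vertices to which the even vertices are attached as leaves. Let $X_0$ and $X_1$ consist of the $f_n$ with even and with odd $n$ respectively.

Suppose that $S_0$ and $S_1$ exist. Let $v_m$ be the vertex of largest index on the path of $S_1$ between $v_0$ and $v_1$. As $f_0$ is not in $S_1$, we have $m\geq2$, so two edges of $S_1$ join $v_m$ to earlier vertices. An even vertex has at most one earlier neighbour, hence $m=2n+3$ for some $n$. The edges from $v_m$ to earlier vertices are $e_n$, $h_n$ and $f_{2n+2}\in X_0$. Thus $S_1$ contains $e_n$ and $h_n$, and it also contains $f_{2n+1}\in X_1$. These are all the edges leaving $\{v_0,\dots,v_{2n+1}\}$, so $S_0$ is disconnected, a contradiction.
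\end{proof}

\section{Proofs of the base exchange theorems}\label{sec:positive}
Two things have to be done for Theorem \ref{thm:main}. One is to exchange a single finite part, which is a problem about finitely many elements. The other is to repeat this transfinitely. Here independence survives limit stages because the matroid is finitary, and the only danger is that the unused elements of $B_1$ cease to span the contracted matroid.

\subsection{Exchanging the finite parts of a partition}
We start with Greene's theorem for a finite subset of a base. It is proved in \cite[Proposition 4.2]{JJ} also for matroids that are not finitary, which is more than the theorems above require. Our argument combines two classical ideas. The initial inequality is the one behind the proofs of Greene's theorem by Woodall \cite{Woodall} and McDiarmid \cite{McDiarmid}, and the uncrossing is that of Rado's proof of Hall's theorem \cite{Rado} (see also \cite{Welsh}).

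\begin{prop}\label{prop:exchange}
Let $B_0$ and $B_1$ be bases of a finitary matroid $M$ and let $X\subseteq B_0$ be finite. Then there is a finite $Y\subseteq B_1$ such that $Y$ is a base of $M/(B_0\setminus X)$ and $B_1\setminus Y$ is a base of $M/X$.
\end{prop}
\begin{proof}
Take a finite $Z\subseteq B_1$ that spans $X$, and a finite $W\subseteq B_0\setminus X$ such that $W\cup X$ spans $Z$. Starting from $P=W$ and $Q=X$, we hand out the elements of $Z$ one at a time, each to $P$ or to $Q$. Let $U$ be the set of those not yet handed out and put $c=|W|+|X|+|Z\setminus U|$. We maintain
\begin{equation}\label{eq:hall}
r(P\cup S)+r(Q\cup S)\geq c+|S|\quad\text{for every }S\subseteq U.
\end{equation}
At the start the left side is at least $r(W\cup X)+r(S)=|W|+|X|+|S|$ by submodularity. Suppose that at some point a $z\in U$ can be given to neither set. Then there are $S,T\subseteq U-z$ with
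\begin{align*}
r(P\cup S+z)+r(Q\cup S)&\leq c+|S|,\\
r(P\cup T)+r(Q\cup T+z)&\leq c+|T|.
\end{align*}
Add these, and apply submodularity to the two terms with $P$ and to the two terms with $Q$. Then \eqref{eq:hall} for $(S\cup T)+z$ and for $S\cap T$ gives the contradiction
\[ 2c+|S|+|T|\geq (c+|S\cup T|+1)+(c+|S\cap T|). \]

So we arrive at a partition $Z=Y\cup Y'$ with
\[ r(W\cup Y)+r(X\cup Y')\geq |W|+|Y|+|X|+|Y'|. \]
Hence $W\cup Y$ and $X\cup Y'$ are disjoint unions and are independent. They are spanned by $W\cup X$ and by $Z=Y\cup Y'$ respectively, so $|Y|\leq|X|$ and $|X|\leq|Y|$. Thus $W\cup Y$ has the same span as $W\cup X$ and can replace it in $B_0$, while $X\cup Y'$ has the same span as $Z$ and can replace it in $B_1$. These are the two assertions.
\end{proof}

Theorem \ref{thm:main} is part (a) of the next statement. Part (b) is the serial strengthening from \cite[Theorem 4.5]{JJ}, and the proof gives it at no extra cost.

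\begin{thm}\label{thm:serial}
Let $B_0$ and $B_1$ be bases of a finitary matroid $M$ and let $B_0=\bigcup_{i<\kappa}X_i$ be a partition into finite sets. Then there are a partition $B_1=\bigcup_{i<\kappa}Y_i$ and a bijection $\sigma:\kappa\to\kappa$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Y_i$ is a base of $M/(B_0\setminus X_i)$ for every $i<\kappa$;
\item $\bigcup_{\alpha\leq\beta<\kappa}Y_{\sigma(\beta)}$ is a base of $M/\bigcup_{\beta<\alpha}X_{\sigma(\beta)}$ for every $\alpha<\kappa$.
\end{enumerate}
If $\kappa\leq\omega$, one may take the identity for $\sigma$.
\end{thm}
\begin{proof}
We define $\sigma(\alpha)$ and $Y_{\sigma(\alpha)}$ by recursion on $\alpha<\kappa$. Put
\[ A_\alpha=\bigcup_{\beta<\alpha}X_{\sigma(\beta)}\quad\text{and}\quad R_\alpha=B_1\setminus\bigcup_{\beta<\alpha}Y_{\sigma(\beta)}. \]
For $\alpha\leq\kappa$ we maintain that
\begin{equation}\label{eq:inv}
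R_\alpha\text{ is a base of }M/A_\alpha,
\end{equation}
which is true for $\alpha=0$. We also keep a finite queue of indices, initially empty. An index is \emph{fresh} if it has never entered the queue. Step $\alpha$ is as follows.
\begin{enumerate}[label=(\roman*)]
\item The least fresh index, if there is one, joins the end of the queue. The queue is now nonempty, as only $|\alpha|<\kappa$ indices have left it. Its first index $i$ leaves, and we set $\sigma(\alpha)=i$.
\item Apply Proposition \ref{prop:exchange} in $M/A_\alpha$ to the bases $B_0\setminus A_\alpha$, $R_\alpha$ and the set $X_i$. This gives a finite $Y_i\subseteq R_\alpha$ that satisfies (a) and makes \eqref{eq:inv} true for $\alpha+1$.
\item Choose a finite $J\subseteq\kappa$ such that $\bigcup_{j\in J}X_j$ spans $Y_i$ in $M$. The fresh indices in $J$ join the end of the queue.
\end{enumerate}

Let $\lambda\leq\kappa$ be a limit ordinal. Every index leaves the queue finitely many steps after entering it. So the queue is empty at stage $\lambda$, and $A_\lambda$ spans $B_1\setminus R_\lambda$ by (iii). Hence $A_\lambda\cup R_\lambda$ spans $B_1$, and with it all of $M$. Moreover, $R_\lambda$ is disjoint from $A_\alpha$ for every $\alpha<\lambda$, and each finite subset of $A_\lambda\cup R_\lambda$ lies in one of the bases $A_\alpha\cup R_\alpha$ with $\alpha<\lambda$. Thus $R_\lambda$ is independent in $M/A_\lambda$, and \eqref{eq:inv} holds for $\lambda$.

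The map $\sigma$ is injective, hence bijective if $\kappa$ is finite. If $\kappa$ is infinite, it is onto because each index $\alpha$ enters the queue by step $\alpha$ and the queue is empty at stage $\kappa$. Therefore $A_\kappa=B_0$, and \eqref{eq:inv} gives $R_\kappa=\emptyset$. So the sets $Y_i$ partition $B_1$, and \eqref{eq:inv} becomes (b).

For $\kappa\leq\omega$ we may omit (iii), which makes $\sigma$ the identity. Indeed, the only possible limit stage is then $\lambda=\kappa=\omega$, where $A_\lambda=B_0$ spans everything.
\end{proof}

\subsection{Exchanging arbitrary finite subsets}
The deduction of Theorem \ref{thm:all} from the serial statement is due to Jank\'o and Jo\'o. We include it to keep the proof complete.

\begin{proof}[Proof of Theorem \ref{thm:all}]
We show by induction on $k$, for all $M$, $B_0$ and $B_1$ at once, that a suitable bijection $F_k:[B_0]^k\to[B_1]^k$ exists. Then $F$ is the union of the $F_k$. Put $F_0(\emptyset)=\emptyset$.

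For the step from $k$ to $k+1$, apply Theorem \ref{thm:serial} to the partition of $B_0$ into singletons. By (a), the sets $Y_i$ are singletons too. Write $X_{\sigma(\alpha)}=\{x_\alpha\}$ and $Y_{\sigma(\alpha)}=\{y_\alpha\}$. By (a) and (b) respectively, $\{x_\beta:\beta>\alpha\}$ and $\{y_\beta:\beta>\alpha\}$ are bases of
\[ M_\alpha=M/(\{x_\beta:\beta<\alpha\}+y_\alpha). \]
Let $G_\alpha$ be the bijection between their $k$-element subsets that the induction hypothesis provides in $M_\alpha$. If $x_\alpha$ is the element of least index in $I\in[B_0]^{k+1}$, put
\[ F_{k+1}(I)=G_\alpha(I-x_\alpha)+y_\alpha. \]
For each $\alpha$, this maps the $(k+1)$-element sets that begin with $x_\alpha$ bijectively onto those that begin with $y_\alpha$, so $F_{k+1}$ is a bijection. Finally, $(\{x_\beta:\beta>\alpha\}\setminus I)\cup G_\alpha(I-x_\alpha)$ is a base of $M_\alpha$. Adding the contracted elements shows that $(B_0\setminus I)\cup F_{k+1}(I)$ is a base of $M$.
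\end{proof}

Whether such a bijection exists between all subsets of $B_0$ and of $B_1$ is asked in \cite[Question 4.9]{JJ}. Our argument does not decide this.

\end{document}
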